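\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\aut}{Aut}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\partial\mathbb{D}}

\title{A short proof of Ivrii's theorem on\\ critical structures of inner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
To a non-zero function $H$ in the Bergman space $A^2_1$, O.~Ivrii attached
self-maps $I_n$ of the disk by solving $\Delta u=|H|^2e^{2u}$ with boundary
value $n$. He proved that each $I_n'$ generates the same invariant subspace as
$H$, and that the limiting map $I$ is an inner function whose derivative lies in
this subspace. We derive all of this from one fact, proved with Jensen's
inequality: $2e^{-n}I_n'/H$ is an outer function with boundary modulus
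$1-|I_n|^2$. The same fact also shortens the proof of the recent result that
$I'$ is itself a generator.
\end{abstract}

\section{Introduction}

In 1962, M.~Heins \cite{heins} showed that the critical points of a finite
Blaschke product can be prescribed at will, and that they determine it modulo
$\aut(\D)$. In infinite degree, D.~Kraus \cite{kraus} identified the possible
critical sets as the zero sets of the space $A^2_1$ of holomorphic functions with
$$
\|H\|^2=\int_{\D}|H(z)|^2(1-|z|)\,|dz|^2<\infty .
$$
The critical set is not enough to recover an {\em inner function}, that is, a
holomorphic self-map of the disk whose boundary values are unimodular almost
everywhere. O.~Ivrii \cite{ivrii} proposed to replace the zero set of $H$ by a
finer object: the invariant subspace $[H]$, which is the closure in $A^2_1$ of
the polynomial multiples of $H$. The purpose of this note is to give a short
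proof of the main theorem of \cite{ivrii}.

\subsection{Ivrii's theorem}

Fix $H\in A^2_1\setminus\{0\}$ and consider the Gauss curvature equation
\begin{equation}
\label{eq:gce}
\Delta u=|H|^2e^{2u}\qquad\text{in }\D .
\end{equation}
Weak solutions are smooth by elliptic regularity, so we work with classical ones.
Liouville's theorem, in the form given by Kraus and Roth \cite[Theorem 3.3]{KR},
says that the solutions are the smooth functions of the form
\begin{equation}
\label{eq:liouville}
u=\log\frac{\lambda_F}{|H|},\qquad \lambda_F=\frac{2|F'|}{1-|F|^2},
\end{equation}
where $F:\D\to\D$ is holomorphic. The {\em Liouville map} $F$ is determined by
$u$ up to post-composition with an element of $\aut(\D)$. Since $u$ is finite and
continuous, $F'/H$ is holomorphic and has no zeros.

Let $m$ be normalized Lebesgue measure on $\T$. For $n\in\mathbb R$, let $u_n$ be
the solution with {\em boundary value} $n$, meaning that
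$u_n(r\zeta)\,dm(\zeta)\to n\,dm(\zeta)$ weak-$*$ as $r\to1$. As $n\to\infty$,
the $u_n$ increase to a solution $u_\infty$, which Ivrii calls {\em canonical}.
(We justify these definitions below.) Let $I_n$ and $I$ be Liouville maps of
$u_n$ and $u_\infty$.

\begin{theorem}[{Ivrii \cite[Theorem 3.1]{ivrii}}]
\label{main}
For every non-zero $H\in A^2_1$,
\begin{enumerate}
\item[\rm(i)] $[I_n']=[H]$ for all $n\in\mathbb R$,
\item[\rm(ii)] $I'\in[H]$,
\item[\rm(iii)] $I$ is inner.
\end{enumerate}
\end{theorem}

\subsection{Comparison with earlier work}

Our proof rests on the factorization
\begin{equation}
\label{eq:factor}
2I_n'=e^{n}g_nH,\qquad g_n\text{ outer},\qquad |g_n|=1-|I_n|^2\ \text{ a.e.\ on }\T .
\end{equation}
An outer factor does not change an invariant subspace, which gives (i). Part (ii)
then follows by weak compactness, just as in \cite{ivrii}. The factorization also
expresses $u_n$ in terms of two bounded holomorphic functions, so its weak-$*$
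boundary values are in fact non-tangential limits. This reduces (iii) to
Privalov's uniqueness theorem.

The original proof, which is the only earlier one we know, perturbs the
coefficient of the equation in two different ways. For (iii), it approximates
$I'$ by polynomial multiples $Hp_k$, compares solutions of the equations for
$Hp_k$ with singular supersolutions, and passes to the limit in the coefficient.
For (i), it builds coefficients $H_r$ out of the outer functions with modulus
$1-|rI_0|^2$ and lets $r\to1$. Formula (\ref{eq:factor}) is implicit in this
second construction. Our contribution is to prove it directly and to observe that
it also yields (iii). We never change the coefficient, and we need neither Kato's
inequality nor the continuous dependence of solutions on $H$.

The use of Privalov's theorem is borrowed from Kraus and Roth
\cite[Section 4.1]{KR}. They applied it when $H$ is a Blaschke product and $u$
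tends to $+\infty$ at every point of the circle. It is (\ref{eq:factor}) that
makes their argument available for all $H\in A^2_1$.

In the recent sequel \cite{ivrii2}, which takes Theorem \ref{main} as an input,
(ii) is improved to $[I']=[H]$. In Section \ref{sec:generator}, we show that
(\ref{eq:factor}) shortens that proof too. Theorem \ref{main} does not depend on
that section.

\section{Background in PDE and function theory}

Nothing in this section is new. The first lemma is needed to make sense of
Theorem \ref{main}; compare \cite{kraus} and \cite[Section 2]{ivrii}.

\begin{lemma}
\label{pde}
For each $n\in\mathbb R$, equation {\rm(\ref{eq:gce})} has exactly one solution
$u_n$ with boundary value $n$. Moreover, $u_n\le n$, and $u_n\le u_k$ when
$n\le k$.
\end{lemma}

\begin{proof}
A solution $u_n$ is subharmonic, so $u_n(rz)$ is at most the Poisson integral of
$u_n(r\zeta)$. Letting $r\to1$ gives $u_n\le n$. If $n\le k$, then
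$(u_n-u_k)^+$ is subharmonic, because $\Delta(u_n-u_k)\ge0$ wherever $u_n>u_k$.
It is bounded by $k-u_k$, whose circular means tend to $0$, so it vanishes. This
proves monotonicity and uniqueness.

For existence, consider the Green potential
$$
U(z)=\frac1{2\pi}\int_\D\log\Bigl|\frac{1-\bar wz}{z-w}\Bigr|\,|H(w)|^2\,|dw|^2 .
$$
As $H\in A^2_1$, it is locally bounded, and its circular means
$\frac1{2\pi}\int_\D|H(w)|^2\log\frac1{\max(r,|w|)}\,|dw|^2$ tend to $0$ as
$r\to1$. On the disk $|z|\le r<1$, the coefficient is smooth, $n$ is a
supersolution, and $n-C(r^2-|z|^2)$ is a subsolution for large $C$. Between them
lies a classical solution $w_r$, equal to $n$ on $|z|=r$, see \cite{sattinger}.
Green's formula gives $n-e^{2n}U\le w_r\le n$. By interior elliptic estimates,
the $w_r$ converge along a sequence $r\to1$ to a solution on $\D$ with the same
bounds. This solution has boundary value $n$.
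\end{proof}

A function is {\em outer} if it has the form
\begin{equation}
\label{eq:outer}
\phi(z)=c\,\exp\int_{\T}\frac{\zeta+z}{\zeta-z}\,h(\zeta)\,dm(\zeta),
\qquad |c|=1,\quad h\in L^1(m)\text{ real}.
\end{equation}
Products, quotients and real powers of outer functions are outer. We use two
textbook facts, see \cite[Chapter II]{garnett} and \cite[Chapter III]{koosis}.

\begin{itemize}
\item {\em Fatou's theorem and Jensen's inequality.} A bounded holomorphic
function $g\not\equiv0$ has non-tangential limits a.e., and
$\log|g(0)|\le\int_{\T}\log|g|\,dm$. Equality holds if and only if $g$ is outer.
\item {\em Privalov's theorem.} A holomorphic function on $\D$ with
non-tangential limit $0$ on a set of positive measure is identically zero.
\end{itemize}

\begin{lemma}
\label{subspaces}
Let $f\in A^2_1$.
\begin{enumerate}
\item[\rm(a)] A pointwise limit of a norm-bounded sequence in $[f]$ belongs to
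$[f]$.
\item[\rm(b)] If $\phi$ is outer and $\phi f\in A^2_1$, then $[\phi f]=[f]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A subsequence converges weakly in the Hilbert space $[f]$, and point
evaluations are continuous.

(b) If $\phi$ is bounded, its Fej\'er means are uniformly bounded polynomials
which tend to $\phi$ pointwise, so $\phi f\in[f]$ by (a). In general, replacing
$h$ by $\min(h,k)$ in (\ref{eq:outer}) gives bounded outer functions
$\phi_k\to\phi$ with $|\phi_kf|\le|\phi f|$, so again $\phi f\in[f]$ by (a).
The same argument with $1/\phi$ shows that $f\in[\phi f]$.
\end{proof}

\section{Canonical solutions and outer functions}

Post-composing a map with an element of $\aut(\D)$ preserves the property of
being inner. It multiplies the derivative by a function which is bounded away
from $0$ and $\infty$, and hence outer. So Theorem \ref{main} does not depend on
the choice of Liouville maps, and we may assume that $I_n(0)=0$.

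By Montel's theorem, along some sequence of positive integers the $I_n$ converge
locally uniformly to a self-map $I$ of the disk with $I(0)=0$. From now on, limits
in $n$ are taken along this sequence. The quotients $I_n'/H$ also converge locally
uniformly, by the maximum principle near the zeros of $H$. Passing to the limit in
(\ref{eq:liouville}), we get
\begin{equation}
\label{eq:limit}
\frac{2|I'/H|}{1-|I|^2}=e^{u_\infty}\ge e^{u_n},\qquad n\in\mathbb R .
\end{equation}
Thus $I'/H$ is holomorphic and zero-free, and $u_\infty$ is a solution with
Liouville map $I$.

\subsection{Why do $I_n'$ and $H$ generate the same subspace?}

\begin{lemma}
\label{key}
For every $n\in\mathbb R$, the function $g_n=2e^{-n}I_n'/H$ is bounded and outer,
and $|g_n|=1-|I_n|^2>0$ a.e.\ on $\T$.
\end{lemma}

\begin{proof}
By (\ref{eq:liouville}),
\begin{equation}
\label{eq:split}
\log|g_n|=(u_n-n)+\log(1-|I_n|^2).
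\end{equation}
Since $u_n\le n$, we have $|g_n|\le1-|I_n|^2$ in $\D$, and therefore a.e.\ on
$\T$.

Average (\ref{eq:split}) over the circle $|z|=r$ and let $r\to1$. The left side
is harmonic, so its mean is $\log|g_n(0)|$. The mean of $u_n-n$ tends to $0$ by
the boundary condition. The mean of
$$
\log(1-|I_n|^2)=-\sum_{k\ge1}\frac{|I_n^k|^2}{k}
$$
decreases to its mean over $\T$, by Parseval's identity for each power $I_n^k$
and monotone convergence. Hence
$$
\log|g_n(0)|=\int_{\T}\log(1-|I_n|^2)\,dm\ \ge\ \int_{\T}\log|g_n|\,dm\ \ge\ \log|g_n(0)|,
$$
where the last step is Jensen's inequality. As $g_n(0)\ne0$, all terms are finite
and both inequalities are equalities. The first gives $|g_n|=1-|I_n|^2>0$ a.e.,
and the second says that $g_n$ is outer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: parts {\rm(i)} and {\rm(ii)}]
Part (i) follows from Lemmas \ref{key} and \ref{subspaces}(b). Any self-map
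$F=\sum a_kz^k$ of the disk satisfies
$\|F'\|^2=\pi\sum\frac{k}{2k+1}|a_k|^2\le\frac\pi2$. Since $I_n'\to I'$
pointwise, (ii) follows from (i) and Lemma \ref{subspaces}(a).
\end{proof}

\subsection{What forces $I$ to be inner?}

\begin{proof}[Proof of Theorem \ref{main}: part {\rm(iii)}]
By (\ref{eq:split}) and Lemma \ref{key}, $u_n$ has non-tangential limit $n$
almost everywhere. By (\ref{eq:limit}),
$$
\Bigl|\frac{H}{I'}\Bigr|\le\frac{2e^{-u_n}}{1-|I|^2},\qquad n=1,2,\dots
$$
Therefore, at almost every point of $E=\{\zeta\in\T:|I(\zeta)|<1\}$, the
zero-free holomorphic function $H/I'$ has non-tangential limit $0$. Privalov's
theorem gives $m(E)=0$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Why is $I'$ a generator too?}
\label{sec:generator}

\begin{theorem}[{\cite{ivrii2}}]
\label{generator}
For every non-zero $H\in A^2_1$, we have $[I']=[H]$.
\end{theorem}

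The proof in \cite{ivrii2}, which is credited there to ChatGPT-6 Astra, passes
from $I'$ to $I_0'$ by multiplying by small powers of $q=I_0'/I'$. We keep this
device, which goes back to work of H.~S.~Shapiro \cite{shapiro}. In
\cite{ivrii2}, $q$ is approximated by its dilates, and the error is estimated on
Carleson squares; that argument applies to more general pairs of maps. We use the
outer functions $I_0'/I_n'$ instead, and then one differential inequality is
enough.

For a holomorphic map $F:\D\to\D$, direct computation gives
\begin{equation}
\label{eq:calculus}
\Delta\log(1-|F|^2)=-\lambda_F^2,\qquad
|\nabla\log(1-|F|^2)|=|F|\lambda_F\le\lambda_F .
\end{equation}

\begin{lemma}
\label{super}
If $v>0$ is smooth and $\Delta v\le2\lambda_I^2v$, then
$B=v^{1/10}(1-|I|^2)^{2/5}$ satisfies $\Delta B\le-\frac1{45}\lambda_I^2B$.
\end{lemma}

\begin{proof}
Put $X=\nabla\log v$ and $Y=\nabla\log(1-|I|^2)$. By the Cauchy--Schwarz
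inequality, $|X+4Y|^2\le10\bigl(|X|^2+\frac{16}9|Y|^2\bigr)$. Using
(\ref{eq:calculus}), we find
\begin{align*}
\frac{\Delta B}B=\Delta\log B+|\nabla\log B|^2
&=\frac1{10}\Bigl(\frac{\Delta v}v-|X|^2\Bigr)-\frac25\lambda_I^2+\frac{|X+4Y|^2}{100}\\
&\le\Bigl(\frac15-\frac25+\frac8{45}\Bigr)\lambda_I^2=-\frac{\lambda_I^2}{45}.
\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{generator}]
The functions $q_n=I_0'/I_n'=e^{-n}g_0/g_n$ are outer by Lemma \ref{key}. They
converge locally uniformly to the zero-free function $q$, and we choose
logarithms so that $\log q_n\to\log q$.

Let $n\ge0$ and $v=1/(1-|I_n|^2)$. Since
$\lambda_{I_0}\le\lambda_{I_n}\le\lambda_I$, we have $|q_n|\le v$, and
(\ref{eq:calculus}) gives $\Delta v\le2\lambda_I^2v$. The function $B$ of Lemma
\ref{super} is positive, with $B(0)=1$ and
$-\Delta B\ge\frac4{45}|q_n|^{1/10}|I'|^2$. By Green's formula on $|z|<r$ with
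$r\to1$,
\begin{equation}
\label{eq:bound}
\frac4{45}\,\|q_n^{1/20}I'\|^2\le\int_\D(-\Delta B)\log\frac1{|z|}\,|dz|^2\le2\pi B(0)=2\pi .
\end{equation}

For $0\le t\le1$, set $f_t=q^{1-t}I'$. Then
$|f_t|=|I_0'|^{1-t}|I'|^t\le|I_0'|+|I'|$, and similarly
$$
|q_n^{t/20}f_t|=|I_0'|^{1-t}\,|q_n^{1/20}I'|^t\le|I_0'|+|q_n^{1/20}I'| .
$$
By (\ref{eq:bound}) and Lemma \ref{subspaces}(b), the functions $q_n^{t/20}f_t$
form a bounded sequence in $[f_t]$. By Lemma \ref{subspaces}(a), their limit
$f_{19t/20}$ lies in $[f_t]$. Starting from $f_1=I'$, we get $f_t\in[I']$ for
$t=(19/20)^j$, $j\ge0$. One more application of Lemma \ref{subspaces}(a) gives
$I_0'=f_0\in[I']$. By Theorem \ref{main}, $[H]=[I_0']\subset[I']\subset[H]$.
\end{proof}

\section{Further remarks}

\begin{enumerate}
\item Privalov's theorem can be avoided, since Lemma \ref{super} gives a second
proof of (iii). The function $v=1+u_\infty-u_0\ge1$ satisfies
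$\Delta v\le\lambda_I^2\le2\lambda_I^2v$. The corresponding $B$ is therefore
superharmonic, and its circular means are at most $B(0)$. For each $n>0$ we have
$v\ge u_n$. Also $u_n(r\zeta)\to n$ in $L^1(m)$, because $u_n\le n$, and hence
a.e.\ along a sequence $r\to1$. Fatou's lemma yields
$$
n^{1/10}\int_{\T}(1-|I|^2)^{2/5}\,dm\le B(0).
$$
Since $B$ does not depend on $n$, the integral vanishes.

\item Lemma \ref{key} shows that $\log(1-|I_n|^2)$ is integrable on the circle,
so none of the maps $I_n$ is inner. Nevertheless, their convergence to $I$ is
strong. Indeed, $I_n\to I$ weakly in the Hardy space $H^2$, and
$\|I_n\|_{H^2}\le1=\|I\|_{H^2}$ by (iii). It follows that $I_n\to I$ in $H^2$,
and so $I_n'\to I'$ in $A^2_1$.
\end{enumerate}

\end{document}
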